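\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Rel}{\mathcal R}
\newcommand*{\Sel}{\mathcal S}
\newcommand*{\dualG}{\widehat G}
\newcommand*{\om}{\omega}
\newcommand*{\braket}[2]{\langle#1\mid#2\rangle}

\begin{document}
\title{Elementary proofs of Rieffel properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rieffel's definition of a proper action on a $C^*$-algebra imposes three
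conditions on a dense subalgebra. Buss and Echterhoff showed that it suffices
to verify the first one on a dense subspace, and they used this to prove that
dual actions on twisted group algebras of abelian groups are Rieffel proper and
saturated. We give short, self-contained proofs of both results. For dual
actions, Plancherel's theorem and the Cauchy--Schwarz inequality replace the
structure theory of abelian groups and their cocycles, deformation quantisation
and crossed-product duality. We also determine which of these dual actions are
weakly proper.
\end{abstract}

\maketitle

\section{Introduction}

The proper actions of Rieffel \cite{Rieffel:Proper} are actions
$\alpha\colon G\to\Aut(A)$ of locally compact groups on $C^*$-algebras for which
averaging over $G$ produces a generalised fixed-point algebra, Morita equivalent
to an ideal of $A\rtimes_{\alpha,r}G$. They are defined by three conditions
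(P1)--(P3) on a dense subalgebra, which we recall in \S\ref{sec-criterion}.
Buss and Echterhoff proved two basic results about them
(\cite[Proposition~2.5 and Theorem~3.5]{BE}; we use the numbering of the arXiv
version):
\begin{enumerate}
\item An action is Rieffel proper as soon as the integrability condition (P1)
holds on some dense subspace.
\item For every second countable locally compact abelian group $G$ and every
Borel cocycle $\om\in Z^2(G,\T)$, the dual action of $\dualG$ on $C^*(G,\om)$ is
Rieffel proper and saturated.
\end{enumerate}
In this paper we prove both statements from the definitions, independently of
each other.

The proof of (1) in \cite{BE} makes $A$ a module over a weighted convolution
algebra of $A$-valued functions, and it takes the existence of the averages
$\int_G\alpha_t(\xi\eta^*)\,dt$ from the theory of integrable actions
\cite{Rieffel:Integrable,Meyer}. In \S\ref{sec-criterion} we work only with the
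numbers
\[
N(\xi,\eta):=\int_G\|\xi^*\alpha_t(\eta)\|\,dt .
\]
One estimate shows that the averages exist, and a second one shows that
multiplying by them keeps $N$ finite. The first estimate is the power trick of
the Cotlar--Stein lemma \cite{Cotlar,CV}. The final passage from a right ideal
$\Sel$ to the algebra $\spn\Sel\Sel^*$ is the same as in \cite{BE}.

The proof of (2) in \cite{BE} uses the structure theorem for abelian groups and
results of Mackey, Kleppner and Baggett--Kleppner on cocycles to reduce, by means
of (1) and three permanence properties, to a skew-symmetric bicharacter on
$\R^n$. That case is then derived from Rieffel's properness theorem for
deformations of $C_0(\R^n)$ \cite{Rieffel:K}, and saturation from twisted
Takesaki--Takai duality \cite{Quigg}. In \S\ref{sec-dual} we need none of this.
We show that the products of two bounded, compactly supported functions span an
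algebra with all the required properties. The point is that the trace
$f\mapsto f(0)$ allows us to rotate
\[
a\,b\,\alpha_\chi(c)\,\alpha_\chi(d)\qquad\text{into}\qquad
\bigl(\alpha_\chi(d)\,a\bigr)\bigl(b\,\alpha_\chi(c)\bigr),
\]
where both factors are square-integrable in $\chi$ by Plancherel's theorem.
The closest earlier argument is due to Exel \cite{Exel}, who used products
$f^*f$ and Fourier inversion to prove that dual actions on Fell bundle algebras
are \emph{unconditionally} integrable; (P1) asks for absolute integrability.
Our choice of algebra is also suggested by time-frequency analysis: for
$\om=1$ such products belong to Feichtinger's algebra \cite{Feichtinger}.

Dual actions serve in \cite{BE} as examples of Rieffel proper actions which are
not weakly proper. In the final section, \S\ref{sec-weak}, which is not needed
for (1) or (2), we recover these examples by showing that the dual action is
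weakly proper exactly when $\om$ is trivial on an open subgroup. This also
answers the question in \cite[Remark~3.10]{BE}.

\section{A criterion for Rieffel properness}\label{sec-criterion}

Let $\alpha\colon G\to\Aut(A)$ be a strongly continuous action of a locally
compact group with left Haar measure $dt$ and modular function $\Delta$. We write
$|K|$ for the measure of $K\subseteq G$ and $\M(A)^G$ for the algebra of
invariant multipliers of $A$. The action is \emph{Rieffel proper}
\cite[Definition~1.2]{Rieffel:Proper} with respect to a dense invariant
$*$-subalgebra $A_0$ if the following hold for all $\xi,\eta\in A_0$:
\begin{enumerate}
\item[\textbf{(P1)}] $\|\xi^*\alpha_t(\eta)\|$ is integrable for both $dt$ and
$\Delta(t)^{-1/2}dt$;
\item[\textbf{(P2)}] some $m\in\M(A)^G$ satisfies
$m\zeta=\int_G\alpha_t(\xi\eta^*)\zeta\,dt$ for all $\zeta\in A_0$;
\item[\textbf{(P3)}] this $m$ satisfies $mA_0\subseteq A_0$ and
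$A_0m\subseteq A_0$.
\end{enumerate}
By \cite{Rieffel:Proper}, the closed span of the functions
$t\mapsto\Delta(t)^{-1/2}\xi^*\alpha_t(\eta)$ is then an ideal
$\mathcal I\subseteq A\rtimes_{\alpha,r}G$. It is Morita equivalent to the closed
span of the multipliers $m$, the \emph{generalised fixed-point algebra}. The
action is \emph{saturated} if $\mathcal I=A\rtimes_{\alpha,r}G$.

The function $N\colon A\times A\to[0,\infty]$ from the introduction is
subadditive in each variable. The substitutions $t\mapsto rts^{-1}$ and
$t\mapsto t^{-1}$ give
\begin{gather}
N\bigl(\alpha_r(\xi)a,\alpha_s(\eta)b\bigr)
 \le\Delta(s)^{-1}\|a\|\,\|b\|\,N(\xi,\eta),\label{eq-ideal}\\
\int_G\Delta(t)^{-1}\|\xi^*\alpha_t(\eta)\|\,dt=N(\eta,\xi).\label{eq-modular}
\end{gather}
Since $2\Delta^{-1/2}\le1+\Delta^{-1}$, a subspace $\Rel$ satisfies (P1) if and
only if $N$ is finite on $\Rel\times\Rel$ (compare \cite[\S3]{Meyer}).

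\begin{lemma}\label{lem-average}
Let $\Rel\subseteq A$ be a dense subspace on which $N$ is finite, and let
$\xi,\eta\in\Rel$. As $K$ increases through the compact subsets of $G$, the
integrals $\int_K\alpha_t(\xi\eta^*)\,dt$ converge strictly to some
$E(\xi\eta^*)\in\M(A)^G$, and
\begin{equation}\label{eq-submult}
N\bigl(x,E(\xi\eta^*)y\bigr)\le N(x,\xi)\,N(\eta,y)\qquad\text{for all }x,y\in A.
\end{equation}
\end{lemma}

\begin{proof}
By polarisation it suffices to prove convergence for the positive elements
$b_K=\int_K\alpha_t(\xi\xi^*)\,dt$. Expanding $b_K^n$ and integrating over
$t_n,\dots,t_1$ in this order, we get
\[
\|b_K\|^n=\|b_K^n\|
\le\|\xi\|^2\int_{K^n}\prod_{i=1}^{n-1}
   \|\alpha_{t_i}(\xi^*)\alpha_{t_{i+1}}(\xi)\|\,dt_n\cdots dt_1
\le\|\xi\|^2\,|K|\,N(\xi,\xi)^{n-1}.
\]
Taking $n$th roots and letting $n\to\infty$ gives $\|b_K\|\le N(\xi,\xi)$. For
$\zeta\in\Rel$ the net $\zeta^*b_K$ converges in norm, because
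$N(\zeta,\xi)<\infty$, and so does its adjoint $b_K\zeta$. Since $(b_K)$ is
bounded and $\Rel$ is dense, $(b_K)$ converges strictly. The limit is invariant
because $\alpha_s(b_K)=b_{sK}$. By invariance,
\[
\bigl\|x^*\alpha_s\bigl(E(\xi\eta^*)y\bigr)\bigr\|
=\|x^*E(\xi\eta^*)\alpha_s(y)\|
\le\int_G\|x^*\alpha_t(\xi)\|\,\|\eta^*\alpha_{t^{-1}s}(y)\|\,dt,
\]
and integration over $s$ gives \eqref{eq-submult}.
\end{proof}

\begin{theorem}[Buss--Echterhoff]\label{thm-criterion}
The action $\alpha$ is Rieffel proper if and only if $N$ is finite on some dense
subspace $\Rel\subseteq A$.
\end{theorem}

\begin{proof}
Necessity is part of (P1). For the converse, \eqref{eq-ideal} allows us to
replace $\Rel$ by $\spn\alpha_G(\Rel)A$, so we may assume that $\Rel$ is an
invariant right ideal.

Let $B\subseteq\M(A)^G$ be the unital algebra generated by the $E(\xi\eta^*)$
with $\xi,\eta\in\Rel$; it is closed under adjoints. By \eqref{eq-submult} and
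induction on word length, $N(\xi,b\eta)<\infty$ for all $b\in B$ and
$\xi,\eta\in\Rel$. The elements of $B$ are invariant, so for $b,c\in B$ we have
\[
N(b\xi,c\eta)=N(\xi,b^*c\eta)<\infty
\qquad\text{and}\qquad
E\bigl(b\xi(c\eta)^*\bigr)=bE(\xi\eta^*)c^*\in B .
\]
Thus the dense invariant right ideal $\Sel:=\spn B\Rel$ satisfies (P1) and (P2),
with $m\in B$. So does the dense invariant $*$-subalgebra
$A_0:=\spn\Sel\Sel^*\subseteq\Sel$. Finally $B\Sel\subseteq\Sel$ gives
$BA_0B\subseteq A_0$, hence (P3).
\end{proof}

\begin{remark}
The statement in \cite{BE} names a particular algebra $A_0$. It is an instance
of the construction above. Let $L^1_\Delta$ consist of the $\varphi$ with
$\Delta^{\pm1/2}\varphi\in L^1(G,A)$; by \eqref{eq-modular} it contains
$t\mapsto\Delta(t)^{-1/2}\xi^*\alpha_t(\eta)$ for $\xi,\eta$ in the given dense
subspace $\Rel$. The algebra of \cite{BE} is $\spn\tilde\Rel\tilde\Rel^*$, where
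$\tilde\Rel$ is spanned by the elements
\[
x=\int_G\alpha_r(\xi)f(r)\,dr,\qquad
f(r)=\Delta(r)^{-1/2}\alpha_r(\varphi(r^{-1})),\quad
\xi\in\Rel,\ \varphi\in L^1_\Delta .
\]
Here $f$ runs through the space $L$ of $A$-valued functions integrable for the
submultiplicative weight $1+\Delta^{-1}$. So $\tilde\Rel$ is a dense invariant
right ideal, and $N$ is finite on it by integration of \eqref{eq-ideal}. For
$y,z\in\tilde\Rel$ the function $g(t)=\alpha_t(y^*)z$ is in $L$ by
\eqref{eq-modular}, hence so is $h(r)=\int_G\alpha_t(f(t^{-1}r))g(t)\,dt$, and
$E(xy^*)z=\int_G\alpha_r(\xi)h(r)\,dr\in\tilde\Rel$. Starting from the right
ideal $\tilde\Rel$, our construction therefore gives $\Sel=\tilde\Rel$.
\end{remark}

\section{Dual actions on twisted group algebras}\label{sec-dual}

From now on $G$ is a second countable locally compact abelian group, $\dualG$
carries the dual Haar measure, and $\om\colon G\times G\to\T$ is a Borel function
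with
\[
\om(r,s)\,\om(r+s,t)=\om(r,s+t)\,\om(s,t).
\]
After dividing by a constant we have $\om(0,s)=\om(s,0)=1$, and then
$\om(s,-s)=\om(-s,s)$. We write twisted convolution on $L^1(G)$ as juxtaposition:
\[
(fg)(s)=\int_Gf(r)g(s-r)\om(r,s-r)\,dr,\qquad
f^*(s)=\overline{\om(s,-s)f(-s)} .
\]
Left convolution is a faithful nondegenerate $*$-representation on $L^2(G)$ with
$\|f\|\le\|f\|_1$, and $A=C^*(G,\om)$ is the closure of its image. The dual
action of $\dualG$ is given by $\alpha_\chi(f)(s)=\chi(s)f(s)$.

Let $D$ be the $*$-algebra of bounded Borel functions on $G$ with compact support.
Products in $D$ are defined at every point of $G$, and the cocycle identity
makes them associative at every point. With $\braket fg=\int_G\overline{f(s)}g(s)\,ds$,
the definitions give
\begin{equation}\label{eq-trace}
(fg)(0)=(gf)(0)=\braket{f^*}{g},\qquad\text{so}\qquad
|(fg)(0)|\le\|f\|_2\|g\|_2 .
\end{equation}
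The twisted translations $(u_sf)(r)=\om(s,r-s)f(r-s)$ are unitaries on $L^2(G)$
which preserve $D$. They satisfy, again at every point,
\begin{equation}\label{eq-translate}
u_s(fg)=(u_sf)g\qquad\text{and}\qquad
\alpha_\chi(u_sf)=\chi(s)\,u_s\alpha_\chi(f).
\end{equation}
The first identity says that $u_sf\in A$ is the operator product of $u_s$ and $f$.

We need the following form of Moyal's identity \cite{Moyal}.

\begin{lemma}\label{lem-Moyal}
For all $f,g\in D$ we have
\[
\int_{\dualG}\|\alpha_\chi(f)g\|_2^2\,d\chi
=\int_{\dualG}\|f\alpha_\chi(g)\|_2^2\,d\chi=\|f\|_2^2\,\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
For fixed $s$, the function $\chi\mapsto(\alpha_\chi(f)g)(s)$ is the Fourier
transform of $r\mapsto f(r)g(s-r)\om(r,s-r)$. By Plancherel's theorem its squared
$L^2$-norm is $\int_G|f(r)|^2|g(s-r)|^2\,dr$. Now integrate over $s$. The second
integral equals the first because $|f\alpha_\chi(g)|=|\alpha_{\bar\chi}(f)g|$
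pointwise.
\end{proof}

\begin{theorem}\label{thm-dual}
The dual action of $\dualG$ on $C^*(G,\om)$ is Rieffel proper and saturated with
respect to $A_0:=\spn\{fg:f,g\in D\}$. Its generalised fixed-point algebra
is $\C$.
\end{theorem}

\begin{proof}
Since $D$ is a dense invariant $*$-subalgebra of $A$, so is $A_0$.

\emph{Condition \textup{(P1)}.} Let $a,b,c,d\in D$ and
$F_\chi=ab\,\alpha_\chi(cd)$. Fix $s\in G$ and put $a'=u_{-s}a$. By
\eqref{eq-translate} and \eqref{eq-trace},
\begin{align*}
|F_\chi(s)|&=\bigl|\bigl(a'b\,\alpha_\chi(c)\,\alpha_\chi(d)\bigr)(0)\bigr|
=\bigl|\bigl(\alpha_\chi(d)\,a'\,b\,\alpha_\chi(c)\bigr)(0)\bigr|\\
&\le\|\alpha_\chi(d)a'\|_2\,\|b\,\alpha_\chi(c)\|_2 .
\end{align*}
The Cauchy--Schwarz inequality and Lemma~\ref{lem-Moyal} give
$\int_{\dualG}|F_\chi(s)|\,d\chi\le\|a\|_2\|b\|_2\|c\|_2\|d\|_2$. Every $F_\chi$
vanishes outside the compact set $K=\supp a+\supp b+\supp c+\supp d$, so
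\begin{equation}\label{eq-L1}
\int_{\dualG}\|ab\,\alpha_\chi(cd)\|_1\,d\chi
\le|K|\,\|a\|_2\|b\|_2\|c\|_2\|d\|_2<\infty .
\end{equation}
This proves (P1), as $\dualG$ is unimodular.

\emph{Conditions \textup{(P2)} and \textup{(P3)}.} Polarising
Lemma~\ref{lem-Moyal} in both variables, we get for $f,g,h,\zeta\in D$
\[
\int_{\dualG}\braket{h}{\alpha_\chi(f^*g)\zeta}\,d\chi
=\int_{\dualG}\braket{\alpha_\chi(f)h}{\alpha_\chi(g)\zeta}\,d\chi
=\braket fg\braket h\zeta .
\]
If $\zeta\in A_0$, then $\int_{\dualG}\alpha_\chi(f^*g)\zeta\,d\chi$ converges in
$L^1(G)$ by \eqref{eq-L1}, and it equals $\braket fg\zeta$ because $h\in D$ is
arbitrary. So (P2) holds with the scalar $m=\braket{\xi^*}{\eta^*}$. Hence (P3)
is trivial and the generalised fixed-point algebra is $\C$.

\emph{Saturation.} If the ideal $\mathcal I$ is proper, it is annihilated by the
integrated form of a covariant representation $(\pi,U)$ with $\pi\ne0$. Thus
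\[
\int_{\dualG}\pi\bigl(\xi^*\alpha_\chi(\eta)\bigr)U_\chi\,d\chi=0
\qquad\text{for all }\xi,\eta\in A_0 .
\]
By \eqref{eq-translate} we may replace $\xi,\eta$ by $u_s\xi,u_s\eta$, and this
multiplies the integrand by $\chi(s)$. So each matrix coefficient of the
integrand is a continuous integrable function on $\dualG$ with zero Fourier
transform, and therefore vanishes. At $\chi=1$ we get $\pi(\xi^*\eta)=0$ for all
$\xi,\eta\in A_0$, contradicting $\pi\ne0$.
\end{proof}

\begin{remark}
It follows, as in \cite[Proposition~4.4]{NT}, that $C^*(G,\om)\rtimes\dualG$ is
Morita equivalent to $\C$ and hence simple. So the dual action is saturated with
respect to every subalgebra for which it is Rieffel proper.
\end{remark}

\section{Weakly proper actions and counterexamples}\label{sec-weak}

An action on $A$ is \emph{weakly proper} if there is a nondegenerate equivariant
$*$-homomorphism $\phi\colon C_0(X)\to\M(A)$, where $X$ is a locally compact space
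on which the group acts properly. We keep the notation of \S\ref{sec-dual}. By
\eqref{eq-translate} and the relation $u_su_t=\om(s,t)u_{s+t}$, the $u_s$ are
multipliers of $A=C^*(G,\om)$ with $\alpha_\chi(u_s)=\chi(s)u_s$.

We call a cocycle \emph{trivial} if it is the coboundary of a Borel function. On
a locally compact abelian group this holds if and only if the cocycle is
symmetric \cite{Kleppner,BK}. We also need the following fact, whose proof is
essentially that of \cite[Lemma~3.7]{BE}.

\begin{lemma}\label{lem-ergodic}
The only invariant multipliers of $C^*(G,\om)$ are the scalars.
\end{lemma}

\begin{proof}
On $L^2(G)$ the automorphism $\alpha_\chi$ is implemented by multiplication by
$\chi$, and the characters generate the maximal abelian algebra $L^\infty(G)$.
So an invariant multiplier is multiplication by some $k\in L^\infty(G)$. By the
cocycle identity, the unitaries $(v_sf)(r)=\om(r-s,s)f(r-s)$ commute with $A$,
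hence with $\M(A)$. Therefore $k$ is translation invariant, and so constant.
\end{proof}

\begin{proposition}\label{prop-weak}
The dual action on $C^*(G,\om)$ is weakly proper if and only if $\om$ is trivial
on some open subgroup $H\subseteq G$.
\end{proposition}

\begin{proof}
Sufficiency is the observation in \cite[Remark~3.10]{BE}: extension by zero
embeds $C_0(\widehat H)\cong C^*(H,\om)$ nondegenerately and equivariantly in
$A$, and $\dualG$ acts properly on $\widehat H=\dualG/H^\perp$ since $H^\perp$ is
compact.

Conversely, let $\phi\colon C_0(X)\to\M(A)$ be as above, and extend it to
$C_b(X)$. Choose $0\le f\in C_c(X)$ with $\phi(f)\ne0$, and put
\[
f_s(x)=\int_{\dualG}\overline{\chi(s)}\,f(\chi^{-1}x)\,d\chi\qquad(s\in G).
\]
By properness, $f_s$ is continuous and $f_s\to f_0$ uniformly on compact sets as
$s\to0$. We have $f_s(\chi^{-1}x)=\chi(s)f_s(x)$, and $f_s$ vanishes on the orbits
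which miss $\supp f$. So $f_s$ is bounded and $u_s^*\phi(f_s)$ is invariant. By
Lemma~\ref{lem-ergodic}, $\phi(f_s)=c(s)u_s$ with $c(s)\in\C$.

The functions $f_0f$ and $f$ have the same zeros, so they generate the same
closed ideal, and $\phi(f_0f)\ne0$. Since $\phi(f_sf)\to\phi(f_0f)$, we have
$c(s)\ne0$ near $0$. The subgroup $H=\{s\in G:u_s\in\phi(C_b(X))\}$ is therefore
open. The $u_s$ with $s\in H$ commute, which means that $\om$ is symmetric, and
hence trivial, on $H$.
\end{proof}

\begin{remark}
An open subgroup contains the identity component of $G$. So if $G$ is connected
and $\om$ is nontrivial, the dual action is Rieffel proper but not weakly proper,
as shown in \cite[Proposition~3.9]{BE}. For the same reason, weak properness
forces $\om$ to be trivial on every factor $\R^n$ of $G$. This is the implication
left open in \cite[Remark~3.10]{BE}.
\end{remark}

\end{document}
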